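\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{theorem}

{\theorembodyfont{\rm}
  \newtheorem{rem}{Remark}[section]
  \newtheorem{exa}[rem]{Example}}
\newtheorem{lem}[rem]{Lemma}
\newtheorem{thm}[rem]{Theorem}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\GE}{{\mathrm{GE}}}
\newcommand{\E}{{\mathrm{E}}}
\newcommand{\dis}{\mathrel{\scriptstyle\triangle}}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newenvironment{proof}
    {\begin{trivlist} \item {\sl Proof:}}
    {\/ $\square$ \end{trivlist}}

\begin{document}
\title{A Short Proof of the Connectedness Criterion\\
for the Projective Line over a Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We simplify the proof of a theorem of Blunck and Havlicek,
which describes the components of the distant graph over an arbitrary
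ring and shows that this graph is connected precisely for
$\GE_2$-rings.
\end{abstract}
\parskip1mm
\parindent0cm

\section{Introduction}

The points of the projective line $\PP(R)$ over a ring $R$ form a
graph, in which adjacent points are called {\em distant}. Blunck and
Havlicek \cite[Theorem 3.2]{bh-01} parametrized one connected
component of this graph and determined its stabilizer in $\GL_2(R)$.
They concluded that the graph is connected exactly when $\GL_2(R)$ is
generated by elementary and diagonal matrices, that is, when $R$ is a
{\em $\GE_2$-ring\/} in the sense of Cohn \cite{cohn-66}.

Their proof rests on an invertibility criterion for matrices with a
prescribed first row, on a recursive rescaling of coordinates by
units, and on the generation of the elementary group by certain
matrices $E(t)$. The simplest proof known to us is that of Hutchinson
\cite[Lemma 3.1, Theorem 3.3]{hutch-21}, given for commutative rings.
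It replaces the recursion by a direct induction. It also uses
determinants, the structure of the stabilizer of a point, the
expression of the elementary group by products of the $E(t)$, and a
rule for moving diagonal matrices past these products.

The aim of this note is to prove the whole theorem, for all rings,
with the induction alone retained from these lists. Our only tool is
the fact that the matrices $E(t)$ carry one directed edge to each of
the directed edges that can follow it. A matrix that stabilizes the
component therefore agrees with a product of the $E(t)$ on {\em
both\/} ends of an edge, so the two differ by a diagonal matrix. No
coordinates are rescaled, no matrix is tested for invertibility, and
a single matrix identity is needed.

The ideas combined here have earlier sources. The induction in
part~(b) of Theorem \ref{th:main} is that of
\cite[Lemma 3.1]{hutch-21}. The stabilizer of an edge is noted, for
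other purposes, in \cite[2.2]{hutch-21}. The transitivity of the
elementary group on the directed edges of the component appears in
\cite[Lemma 4.2]{bh-03}, where the theorem is already available; we
use such transitivity to prove the theorem. Distant points are treated
as complementary submodules in \cite[Section 2]{havl-13}, for example.
Finally, automorphisms that advance a directed edge by one step are the
``shunts'' of algebraic graph theory (\cite{tutte-47},
\cite[Chapter 17]{biggs-93}), and the conclusion of part~(c) is a
Frattini argument. None of the cited results is assumed below.

\section{Preliminaries}

Let $R$ be an associative ring with $1$, where $1=0$ is allowed. The
group $\GL_2(R)$ acts from the right on the left module $R^2$ of rows,
and $p^G$ denotes the image of a submodule $p$ under a matrix $G$. Put
\[
  \infty:=R(1,0),\qquad o:=R(0,1).
\]
Thus $\infty^G$ is spanned by the first row of $G$, and $o^G$ by the
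second. In particular, a matrix of $\GL_2(R)$ fixes both $\infty$ and
$o$ if, and only if, it is diagonal.

As in \cite[Section 2]{bh-01}, the {\em points\/} of $\PP(R)$ are the
submodules $\infty^G$ with $G\in\GL_2(R)$, and $p$ is {\em distant\/}
from $q$, written $p\dis q$, if $(p,q)=(\infty^G,o^G)$ for some
$G\in\GL_2(R)$. This relation is invariant under $\GL_2(R)$. It is
symmetric, because $\infty$ and $o$ are interchanged by an invertible
matrix. From $R^2=\infty\oplus o$ we see that $p\dis q$ implies
$R^2=p\oplus q$. A {\em walk\/} of length $n\geq 0$ is a sequence
$p_0\dis p_1\dis\cdots\dis p_n$. The {\em connected component\/} of a
point consists of the end points of all walks starting there.

The {\em elementary group\/} $\E_2(R)$ is generated by the matrices
\[
  B_{12}(t):=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
  B_{21}(t):=\begin{pmatrix}1&0\\t&1\end{pmatrix}\qquad(t\in R).
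\]
Together with the invertible diagonal matrices they generate the group
$\GE_2(R)$, and $R$ is a {\em $\GE_2$-ring\/} if $\GE_2(R)=\GL_2(R)$.
The one identity we need is
\begin{equation}\label{eq:E}
  E(t):=\begin{pmatrix}t&1\\-1&0\end{pmatrix}
  =B_{12}(1-t)\,B_{21}(-1)\,B_{12}(1)\in\E_2(R).
\end{equation}

\section{Connected Components}

We begin with a single step of a walk.

\begin{lem}\label{le:step}
Let $A\in\GL_2(R)$. The points distant from $\infty^A$ are exactly the
points $\infty^{E(t)A}$ with $t\in R$. Moreover,
$o^{E(t)A}=\infty^A$ for every $t\in R$.
\end{lem}
\begin{proof}
By invariance we may take $A$ to be the identity. The rows of $E(t)$
span the distant points $\infty^{E(t)}=R(t,1)$ and $o^{E(t)}=\infty$.
Conversely, if $q\dis\infty$, then $q$ is a complement of the kernel
$\infty$ of the projection $(x,y)\mapsto y$. So the projection maps
$q$ isomorphically onto $R$, and $q$ is spanned by the preimage
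$(t,1)\in q$ of $1$.
\end{proof}

We can now prove the theorem of Blunck and Havlicek in all its parts.

\begin{thm}\label{th:main}
Let $R$ be any ring, and let $C_\infty$ be the connected component of
$\infty$ in $\PP(R)$.
\begin{enumerate}\itemsep=0cm
\item The connected components of $\PP(R)$ are permuted transitively
  by $\GL_2(R)$.
\item $C_\infty$ consists precisely of the points $R(x,y)$ with
  \begin{equation}\label{eq:word}
    (x,y)=(1,0)\cdot E(t_n)\cdots E(t_1),\qquad
    n\geq 0,\quad t_1,\ldots,t_n\in R.
  \end{equation}
\item A matrix of $\GL_2(R)$ stabilizes $C_\infty$ if, and only if, it
  belongs to $\GE_2(R)$.
\item $\PP(R)$ is connected exactly when $R$ is a $\GE_2$-ring.
\end{enumerate}
\end{thm}
\begin{proof}
(a) The group preserves $\dis$, so it permutes the components. It does
so transitively, as the points form one orbit.

(b) By Lemma \ref{le:step} and induction on $n$, the end points of the
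walks of length $n$ from $\infty$ are exactly the points
$\infty^{E(t_n)\cdots E(t_1)}$.

(c) Each generator of $\GE_2(R)$ fixes $\infty$ or $o$. Both points
lie in $C_\infty$, so $\GE_2(R)$ stabilizes $C_\infty$.

Conversely, let $G$ stabilize $C_\infty$. By (b), we have
$o^G=\infty^A$ for a product $A$ of matrices $E(t_i)$. Since
$\infty^G$ is distant from this point, Lemma \ref{le:step} provides a
$t\in R$ with
\[
  \infty^G=\infty^{E(t)A}\qquad\mbox{and}\qquad o^G=o^{E(t)A}.
\]
Hence $D:=G\,(E(t)A)^{-1}$ fixes $\infty$ and $o$, so it is diagonal.
By (\ref{eq:E}), $G=D\,E(t)A\in\GE_2(R)$.

(d) By (a), $C_\infty$ is the only component if, and only if, its
stabilizer is all of $\GL_2(R)$. Now apply (c).
\end{proof}

\begin{rem}
The proof of (c) shows that every element of $\GE_2(R)$ has the form
$D\,E(t_n)\cdots E(t_1)$ with $D$ diagonal. This factorization, a weak
version of Cohn's standard form \cite[Theorem (2.2)]{cohn-66}, is a
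preliminary step in \cite[Theorem 3.3]{hutch-21}; here it is a
by-product.

The supplements to the theorem in \cite[Section 3]{bh-01} can also be
read off. By (\ref{eq:E}), (b), and (c), the component $C_\infty$ is
the orbit of $\infty$ under $\E_2(R)$, and also under $\GE_2(R)$. By
the proof of (b), the distance from $\infty$ to a point of $C_\infty$
is the least $n$ for which (\ref{eq:word}) represents that point.
\end{rem}

\section{An Example}

We close by illustrating why edges are easier to work with than points
over a general ring. The example is not needed for the proof.

\begin{exa}
Over a commutative ring, the stabilizer of $\infty$ consists of all
invertible lower triangular matrices, and this is used in
\cite{hutch-21}. Suppose instead that $R$ has elements $x,y$ with
$xy=1\neq yx$, as does the endomorphism ring of an
infinite-dimensional vector space; cf.\
\cite[Propositions 2.1, 2.2]{bh-00}. Then
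\[
  T:=E(-x)\,E(-y)\,E(-x)=\begin{pmatrix}x&0\\1-yx&y\end{pmatrix}
\]
is invertible and lower triangular. But $x$ has no left inverse, since
$zx=1$ would give $z=zxy=y$. So $\infty^T=R(x,0)$ is properly
contained in $\infty$, and $T$ does not fix $\infty$. An argument
through the stabilizer of a point must therefore keep track of which
entries are units, as is done in \cite[Lemma 3.1]{bh-01}. The
stabilizer of the pair $(\infty,o)$, on the other hand, is the group
of invertible diagonal matrices over every ring, and these belong to
$\GE_2(R)$ by definition.
\end{exa}

\end{document}
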